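\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,microtype,enumitem,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\yes}{\mathcal{G}_{\mathrm{yes}}}
\newcommand{\no}{\mathcal{G}_{\mathrm{no}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\OPT}{OPT}

\title{No Near-Linear Algorithm for Maximal Independent Set Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

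\begin{document}
\maketitle

\begin{abstract}
We prove that estimating the size of a maximal independent set of an $n$-vertex graph requires $n^{1+\Omega(1)}$ adjacency-matrix queries. This holds even if the algorithm may choose which maximal independent set to measure, and even if it may err by a factor of $n^{\Omega(1)}$. In particular, the recent $\tilde O(n^{4/3})$ bound of \cite{KK26,MT26} cannot be improved to $n^{1+o(1)}$. We further show that the size of a $2$-ruling set can be estimated within a factor of $1+\epsilon$ in $\tilde O(n/\epsilon^2)$ time. This yields a near-linear time bi-criteria estimate of the $k$-center objective in general metrics.
\end{abstract}

\section{Introduction}

A maximal independent set (MIS) of a graph is a set of pairwise non-adjacent vertices that dominates all other vertices. It is a packing and a covering at once, so its size certifies both lower and upper bounds on the optima of many problems. This makes it a natural target for sublinear-time algorithms, which usually estimate the value of a solution without constructing one. We work in the adjacency-matrix model, where a query asks whether two given vertices are adjacent. This is the access that a distance oracle gives to the threshold graphs of a metric.

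Constructing an MIS takes $\Omega(n^2)$ queries \cite{ACK19}, but estimating its size is cheaper. Building on the local simulation of random-order greedy \cite{NO08,YYI09}, Mahabadi, Roghani, Tarnawski and Vakilian \cite{MRTV26} obtained a $(1+\epsilon)$-approximation in $\tilde O(n^{3/2}/\epsilon^2)$ time and applied it to metric Steiner forest. Kiss and Kooroshnezhad \cite{KK26} and, independently, Mahabadi and Tarnawski \cite{MT26} lowered the running time to $\tilde O(n^{4/3}/\epsilon^2)$. The former also gave an application to $k$-center. The only lower bound we know of in the literature is the trivial $\Omega(n)$.

The natural goal of this line of work is $\tilde O(n)$ time. That bound is known for the size of a maximal matching \cite{Beh21} and for the weight of a metric minimum spanning tree \cite{CS09}. Moreover, the existing algorithms do not use all the freedom that the problem allows. They measure the random-order greedy MIS, whereas the applications accept the size of \emph{any} MIS. Two maximal independent sets of one graph can differ in size by a polynomial factor, so an algorithm might look for one that is easy to measure. It does not even have to simulate that set, as long as the set exists.

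Our main result is that near-linear time is impossible in spite of this freedom.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for every sufficiently large $n$ there is a number $s$ with the following property. Suppose a randomized algorithm distinguishes, with probability at least $2/3$, between
\begin{itemize}[nosep]
\item $n$-vertex graphs in which every maximal independent set has size at most $s$, and
\item $n$-vertex graphs in which every maximal independent set has size at least $n^{c}s$.
\end{itemize}
Then on some input it makes at least $n^{1+c}$ adjacency-matrix queries in expectation.
\end{theorem}

Thus $n^{1+c}$ queries are needed to output a number within a factor of $n^{c/3}$ of the size of some MIS. Our constant $c$ is very small and we have not optimized it. The optimal exponent, which lies in $[1+c,4/3]$, remains open.

The lower bound depends on domination at distance one. A \emph{$2$-ruling set} is an independent set that has every vertex within distance two. For this relaxation we show that near-linear time suffices.

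\begin{theorem}\label{thm:ruling}
Given $\epsilon\in(0,1)$ and adjacency-matrix access to an $n$-vertex graph $G$, one can compute with high probability a $(1+\epsilon)$-approximation to the size of some $2$-ruling set of $G$ in expected time $\tilde O(n/\epsilon^2)$.
\end{theorem}

The dependence on $n$ is optimal up to logarithmic factors, since telling the empty graph from a perfect matching takes $\Omega(n)$ queries.

\paragraph{Applications.}
The reductions of \cite{MRTV26} for Steiner forest and of \cite{KK26} for $k$-center call an MIS-size estimator as a black box. By Theorem~\ref{thm:main}, no estimator for general graphs gives them a near-linear running time guarantee. For Steiner forest, \cite{MT26} reached near-linear time by avoiding MIS. Theorem~\ref{thm:ruling} does the same for $k$-center. With $(1+\epsilon)k$ centers, we estimate the radius within a factor of $4+\epsilon$ in near-linear time for every $k$ (Corollary~\ref{cor:center}). In comparison, \cite{KK26} obtain the better factor $2+\epsilon$ in $\tilde O(n^{4/3})$ time.

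\paragraph{Related Work.}
Hiding a violation of Hall's condition in a graph that looks locally regular, often recursively, is the basis of many lower bounds for matching and vertex cover \cite{KMW16,PR07,BRR23,BRR24}. Azarmehr, Behnezhad, Roghani and Rubinstein \cite{ABRR25} proved such a bound for adjacency-matrix queries. These results concern optimum values, whereas we must control all maximal solutions at once. Our analysis uses a variant of the Hellinger distinguishing cost of Ben-David and Blais \cite{BB20}. The algorithm of Theorem~\ref{thm:ruling} combines the sparsification approach to ruling sets of Kothapalli and Pemmaraju \cite{KP12} with recursive level tests in the style of \cite{KKS14,KMNT20}.

\subsection{Technical Overview}

Each vertex of our hard instance has a list of random coordinates, each ranging over at least $N$ values. Vertices that agree in a coordinate are adjacent, except inside a special set $H$. An independent set outside $H$ therefore has only $O(N)$ vertices. We arrange that every such set leaves roughly a $\lambda$ fraction of $H$ undominated, where $\lambda|H|\gg N$. In the yes case $H$ is independent, so every MIS is large. In the no case we add a random graph of degree well above $1/\lambda$ on $H$, so every independent set is small.

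To hide the added edges, we give each vertex of $H$ about $n/N$ decoy neighbors. Suppose that telling a decoy from a vertex of $H$ takes $1/b$ random neighbor samples, each of which costs about $N$ queries. About $\lambda n/N$ neighbors must be tested before one in $H$ turns up, so the total cost is about $n\lambda/b$. We therefore need $\lambda\gg b$.

Consider two coordinates, and view each vertex as an edge of a bipartite graph between their values. An independent set outside $H$ is then a matching. If a set $X$ of values violates Hall's condition by a factor of $1+\delta$, then every matching misses an $\Omega(\delta)$ fraction of $X$. A vertex of $H$ with both coordinates in such sets is undominated with probability $\Omega(\delta^2)$. Detecting the imbalance takes about $1/\delta^2$ samples. So $\lambda\approx b$, and this gadget gains nothing.

The gain comes from mixing $T$ dyadic values of $\delta$, with weights about $\delta^{-2}/\Sigma$ for a normalizing constant $\Sigma$. Every scale contributes about $1/\Sigma$ to $\lambda$, so $\lambda\approx T/\Sigma$. In contrast, a test that spends $t$ samples recognizes only the scales $\delta\ge 1/\sqrt t$, whose total weight is $O(t/\Sigma)$. Hence $b=O(1/\Sigma)$, and we gain a factor $\Omega(T)$. This is the logarithmic factor familiar from Levin's work investment strategy (see \cite{Gol17}).

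We then nest $L=\Theta(\log n)$ such gadgets. The imbalance at level $j$ is evened out by \emph{fillers}. These vertices are crowded into few cliques of level $j-1$, so an independent set can use few of them. The imbalance at level $j$ is then visible only through tests at level $j-1$, and the costs multiply. Each level loses an absolute constant factor and gains a factor $T$. Taking $T$ to be a large constant gives a polynomial gain. The main technical work is to show, against adaptive algorithms, that the loss per level does not depend on $T$; see Lemma~\ref{lem:scales}.

\section{Preliminaries}

We write $N_G[v]$ and $N_G[S]$ for closed neighborhoods. A $(1+\epsilon)$-approximation of $x$ is a number $\tilde x$ with $\tilde x\le x\le(1+\epsilon)\tilde x$. We use Chernoff bounds for binomial and hypergeometric variables, and the following two results.

\begin{theorem}[\cite{YYI09}]\label{thm:yyi}
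In a graph of maximum degree $\Delta$, fix a uniformly random order and an independent uniformly random vertex $v$. Whether $v$ belongs to the greedy MIS for this order can be decided by inspecting $O(\Delta+1)$ neighbor lists in expectation.
\end{theorem}

\begin{theorem}[\cite{Bur66}]\label{thm:burk}
If $Z_0=0,Z_1,\dots,Z_m$ is a martingale, then $\E[Z_m^4]\le C\,\E\big[\big(\sum_i(Z_i-Z_{i-1})^2\big)^2\big]$ for an absolute constant $C$.
\end{theorem}

A \emph{source} is a probability distribution on strings over a finite alphabet, indexed by a countable set of positions. Fix a finite deterministic decision tree that reads one position at each internal node. For a source $P$, let $P(t)$ be the probability of reaching node $t$. Define
\[
h(P,Q)=\frac12\sum_{\text{leaves }t}\Big(\sqrt{P(t)}-\sqrt{Q(t)}\Big)^2=1-\sum_{\text{leaves }t}\sqrt{P(t)Q(t)},
\qquad
\cost(P,Q)=\sum_{\text{internal }t}\sqrt{P(t)Q(t)}.
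\]
Then $\cost(P):=\cost(P,P)$ is the expected number of reads under $P$. The quantity $h$ is the squared Hellinger distance between the leaf distributions. It is jointly convex, $\sqrt h$ satisfies the triangle inequality, and the total variation distance is at most $\sqrt{2h}$.

\begin{definition}
The \emph{rate} $\rho(P,Q)\in[0,1]$ is the least $r\ge0$ such that $h(P,Q)\le r\cost(P,Q)$ for every decision tree.
\end{definition}

\begin{lemma}\label{lem:rules}
Rates satisfy the following rules.
\begin{enumerate}[label=(\alph*),nosep]
\item $\rho(\bigotimes_iP_i,\bigotimes_iQ_i)\le\sup_i\rho(P_i,Q_i)$.
\item For a random index $\omega$, $\rho(\E_\omega P_\omega,\E_\omega Q_\omega)\le\sup_\omega\rho(P_\omega,Q_\omega)$.
\item For every tree, $h(P,Q)\le10\rho(P,Q)\cost(P)$. More generally, $h(P\otimes R,Q\otimes R)$ is at most $10\rho(P,Q)$ times the expected number of reads in the first factor under $P\otimes R$.
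\item If $h(R,P)+h(R,Q)\le r\cost(R)$ for every tree, then $\rho(P,Q)\le72r$.
\item Let $P_\theta=(1-\theta)P+\theta Q$. If $\theta,\theta'\in[\frac14,\frac34]$, then $\rho(P_\theta,P_{\theta'})\le4(\theta-\theta')^2\rho(P,Q)$. If $\theta\le\frac12$, then $\rho(P,P_\theta)\le15\theta\rho(P,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P,Q$ be the two products and $g(t)=\sqrt{P(t)Q(t)}$. Consider a walk from the root that moves from $t$ to its child $t'$ with probability $g(t')/g(t)$, and dies with the remaining probability. It dies with probability $h(P,Q)$ and attempts $\cost(P,Q)$ reads in expectation. The outcome of a read in factor $i$ depends only on the earlier reads in that factor, so we may drive each factor by its own random seed. Once all other seeds are fixed, the reads in factor $i$ form a decision tree. Hence the probability of dying in factor $i$ is at most $\rho(P_i,Q_i)$ times the expected number of reads attempted there. Now sum over $i$.

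(b) The function $h$ is jointly convex and $\cost$ is jointly concave.

(c) Prune each path at the first node with $Q(t)>4P(t)$. The pruned tree has $h\le2\rho(P,Q)\cost(P)$. The original leaves below a node $t$ at which we pruned contribute at most $P(t)+Q(t)\le5(\sqrt{P(t)}-\sqrt{Q(t)})^2$ to $2h$. This proves the first bound. For the second, condition on the string drawn from $R$ and use convexity.

(d) Prune each path at the first node with $\min(P(t),Q(t))<R(t)/4$. Put $e(t)=(\sqrt{R(t)}-\sqrt{P(t)})^2+(\sqrt{R(t)}-\sqrt{Q(t)})^2$. Where we pruned, $R(t)\le4e(t)$ and $P(t)+Q(t)\le4R(t)+2e(t)\le18e(t)$. At any other leaf, $(\sqrt{P(t)}-\sqrt{Q(t)})^2\le2e(t)$. So $h(P,Q)$ is at most $18r$ times the value of $\cost(R)$ in the pruned tree, and that value is at most $4\cost(P,Q)$.

(e) In the first case, at every node $P_\theta,P_{\theta'}\ge(P+Q)/4\ge\sqrt{PQ}/2$, and
\[
\big(\sqrt{P_\theta}-\sqrt{P_{\theta'}}\big)^2\le(\theta-\theta')^2\frac{(P-Q)^2}{P+Q}\le2(\theta-\theta')^2\big(\sqrt P-\sqrt Q\big)^2 .
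\]
In the second case, $h(P,P_\theta)\le\theta h(P,Q)$ and $\cost(P)\le\sqrt2\cost(P,P_\theta)$, and we apply (c).
\end{proof}

\section{Hardness of Estimating MIS Size}\label{sec:hard}

Let $T\ge32$ be an integer constant, to be fixed at the end of Section~\ref{sec:query}. The set of \emph{scales} is $\cK=\{2^{-T-1},\dots,2^{-2T}\}$. Its largest and smallest elements $\delta_+$ and $\delta_-$ satisfy $\delta_+^2\le\delta_-$. Put
\begin{gather*}
\Sigma=\sum_{\delta\in\cK}\frac{2+\delta}{\delta^{2}},\qquad w_\delta=\frac{2+\delta}{\delta^{2}\,\Sigma},\qquad K=\Sigma+1,\\
L=\Big\lfloor\frac{\log_Kn}{200}\Big\rfloor,\qquad\eta=K^{-L},\qquad\lambda=\Big(\frac T{32\Sigma}\Big)^L\ge K^{-L}.
\end{gather*}
Each of the $n$ vertices independently draws a \emph{type} and then its \emph{coordinates}. A type consists of an origin, a role at each level $1,\dots,L$, and a label in $\{0,1\}$.

\paragraph{Origins.}
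The origin $H$ has mass $\eta$, and the origin $D$ (decoy) has mass $1$. Both have \emph{height} $L+1$. For each $j\in[L]$ and $\delta\in\cK$ there is an origin $(j,\delta)$ of height $j$ and mass $2K^{L-j}(2+\delta)\delta^{-2}$. For $0\le j\le L$, the total mass of the origins of height greater than $j$ is
\begin{equation}\label{eq:mass}
1+\eta+2(K^{L-j}-1)\le2K^{L-j}.
\end{equation}
In particular, the total mass $M$ is at most $2K^L$. A vertex has origin $o$ with probability $\mass(o)/M$. We also write $H$ and $D$ for the sets of vertices with these origins.

\paragraph{Roles and labels.}
A role is an ordered pair of names. The roles $(X_\delta,X_\delta)$ and $(Y_\delta,Y_\delta)$, when held at a level below the vertex's height, are called \emph{entry roles}. A \emph{random entry role} is $(X_\delta,X_\delta)$ with probability $(1+\delta)\delta^{-2}/\Sigma$ and $(Y_\delta,Y_\delta)$ with probability $\delta^{-2}/\Sigma$, for each $\delta\in\cK$. It therefore has scale $\delta$ with probability $w_\delta$. A \emph{standard role} is $(O,O)$ with probability $1/2$, and a random entry role otherwise.
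\begin{itemize}
\item A vertex of $D$ has role $(O,O)$ at level $L$. A vertex of $H$ has a random entry role at level $L$.
\item A vertex of origin $o=(j,\delta)$ has the \emph{private} role $(o,o)$ at all levels above $j$. At level $j$ its role is $(X_\delta,Y_\delta)$, $(Y_\delta,X_\delta)$ or $(X_\delta,X_\delta)$, with probabilities in the ratio $1:1:\delta$. In the last case it is a \emph{filler}. A filler has role $(F_\delta,F_\delta)$ at level $j-1$ if $j>1$, and label $0$ if $j=1$.
\item All remaining roles are independent standard roles, and all remaining labels are independent fair bits.
\end{itemize}

\paragraph{Coordinates.}
Choose a multiple $N$ of the integer $2\Sigma K^LM$ with $K^{5L}\le n/N\le2K^{5L}$, and put $N_j=4^{j-1}N$. Partition $[N_j]$ into \emph{pools}, one for each name. The size of a pool is $N_j$ times the probability that its name is the first entry of the level-$j$ role of a random vertex. These sizes are integers, and the second entry would give the same sizes. Each vertex has two level-$j$ coordinates, drawn independently and uniformly from the two pools named by its level-$j$ role. Thus each level-$j$ coordinate of a random vertex is uniform on $[N_j]$.

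\paragraph{Links and edges.}
There are $2L+1$ \emph{channels}: one for each coordinate, and a \emph{top} channel, which has level $L+1$. Two vertices are \emph{linked} in a coordinate channel if they agree in that coordinate. Two vertices of origins $o,o'$ are linked in the top channel independently with probability $\kappa(o,o')M/N_{L+1}$. Here $\kappa$ is symmetric and depends on a parameter $\zeta\in[0,\eta]$:
\[
\kappa(H,H)=\frac\zeta\eta,\qquad\kappa(H,D)=1-\zeta,\qquad\kappa(D,D)=1-\eta(1-\zeta),\qquad\kappa(o,o)=\frac1{\mass(o)}\ \text{ for }o\ne H,D.
\]
All other values of $\kappa$ are zero. Note that $\sum_{o'}\kappa(o,o')\mass(o')=1$ for every $o$. This gives the following \emph{regularity property}. Whatever the type and coordinates of a vertex are, a fresh random vertex is linked to it in a given channel $\chi$ of level $j$ with probability exactly $p_\chi:=1/N_j$. We write $p=\sum_\chi p_\chi\le3/N$.

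Two vertices are adjacent in $G$ if and only if they have the same label and either
\begin{itemize}[nosep]
\item they are linked in the top channel, or
\item they are linked in a coordinate channel and are not both in $H$.
\end{itemize}
Let $\yes$ be the distribution of $G$ for $\zeta=0$, and let $\no$ be its distribution for
\[
\zeta=\zeta^*:=\frac{16^LN}{\lambda n}\le\frac{16^L}{K^{4L}}\le\eta .
\]
Finally, put $s_0=\lambda\eta n/M$, which is $\lambda$ times the expected size of $H$. We have $s_0\ge K^{2L}N/2$.

\begin{lemma}\label{lem:no}
With probability $1-o(1)$, every independent set of $G\sim\no$ has size at most $7s_0\ln n/4^L$.
\end{lemma}

\begin{proof}
The label and the first coordinate partition $V\setminus H$ into at most $2N$ cliques. Inside $H$, top links appear independently with probability $p'=\zeta^*M/(\eta N_{L+1})=4^L/s_0$. For $t=\lceil3\ln n/p'\rceil$, the probability that some $t$ vertices of $H$ span no top link is at most $n^te^{-p't(t-1)/2}=o(1)$. Accounting for both labels, every independent set has size at most $2N+2t$.
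\end{proof}

\begin{lemma}\label{lem:yes}
With probability $1-o(1)$, every maximal independent set of $G\sim\yes$ has size at least $s_0/16$.
\end{lemma}

\begin{proof}
Condition on the set $H$ and on the types and coordinates of all other vertices. We may assume $|H|\ge\eta n/(2M)$. Call $J\subseteq V\setminus H$ a \emph{packing} if its vertices have label $1$ and no two of them agree in a coordinate. A packing has at most $N$ vertices, so there are at most $(n+1)^N$ packings.

Fix a packing $J$, a level $j$ and a scale $\delta$. We claim that in each of the two level-$j$ coordinates, $J$ leaves at least a $\delta/4$ fraction of the pool $X_\delta$ unused. By symmetry, consider the first coordinate. Let $a=2K^{L-j}\delta^{-2}$. The level-$j$ pools satisfy $|X_\delta|=(1+\delta)|Y_\delta|$ and $|Y_\delta|\ge aN_j/M$. Three kinds of vertices of $J$ have their first level-$j$ coordinate in $X_\delta$.
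\begin{itemize}
\item Vertices with role $(X_\delta,Y_\delta)$. Their second coordinates are distinct, so there are at most $|Y_\delta|$ of them.
\item Fillers of origin $(j,\delta)$. For $j=1$ there are none, as their label is $0$. For $j>1$ their number is at most the size of the pool $F_\delta$ at level $j-1$, which is $\delta aN_{j-1}/M\le\delta|Y_\delta|/4$.
\item Vertices of height greater than $j$. For $j=L$ there are none. For $j<L$, their pools at level $j+1$ are used by no vertex of height at most $j$. By \eqref{eq:mass}, these pools have total size at most $2K^{L-j}N_{j+1}/M\le4\delta^2|Y_\delta|\le\delta|Y_\delta|/4$.
\end{itemize}
Hence at least $\delta|Y_\delta|/2\ge\delta|X_\delta|/4$ values are unused, as claimed.

Now reveal a vertex of $H$. Independently at each level, both of its coordinates are unused by $J$ with probability at least
\[
\sum_{\delta\in\cK}\frac{\delta^{-2}}{2\Sigma}\Big(\frac\delta4\Big)^2=\frac T{32\Sigma}.
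\]
At level $L$ the pool $O$ is used only by $D$, so $|J\cap D|\le N_L/M$. The vertex therefore has a top link to $J$ with probability at most $1/4$. Altogether, with probability at least $\lambda/4$ it has label $1$ and no link to $J$. These events are independent over the vertices of $H$. So at least $s_0/16$ of them occur, except with probability $e^{-s_0/64}$. Since $s_0\ge K^{2L}N/2$, a union bound covers all packings.

Let $I$ be any MIS. The vertices of $I\setminus H$ with label $1$ form a packing $J$. Since $H$ is independent, a vertex of $H$ with label $1$ and no link to $J$ has no neighbor in $I$. It must therefore belong to $I$.
\end{proof}

The next lemma says that the two distributions are hard to tell apart. We prove it in Section~\ref{sec:query}.

\begin{lemma}\label{lem:indist}
There is a choice of $T$ such that, for all sufficiently large $n$, the outputs of any deterministic algorithm with at most $q=2^Ln$ queries on $\yes$ and on $\no$ are within total variation distance $1/10$.
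\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=7s_0\ln n/4^L$ and $c=1/(400\log_2K)$. For large $n$ we have $2^L\ge10n^c$ and $s_0/16\ge n^cs$. Suppose an algorithm as in the theorem makes fewer than $n^{1+c}$ queries in expectation on every input. Stop it after $q$ queries. By Markov's inequality and Lemmas~\ref{lem:no} and~\ref{lem:yes}, on the equal mixture of $\yes$ and $\no$ it identifies the distribution with probability at least $2/3-1/10-o(1)>0.55$. Fixing its randomness contradicts Lemma~\ref{lem:indist}.
\end{proof}

\section{Query Complexity of Distinguishing $\yes$ from $\no$}\label{sec:query}

We first replace the graph by a random forest. We then prove a general bound for mixtures of scales and apply it to the forest one level at a time.

\subsection{From Adjacency Queries to a Forest}

A \emph{$\chi$-child} of a vertex $v$ has the type of a random vertex conditioned on being linked to $v$ in channel $\chi$. For a coordinate channel, this is a random type conditioned on using the same pool as $v$ in that coordinate. For the top channel and $v$ of origin $o$, it is a random type of origin $o'$, where $o'$ has probability $\kappa(o,o')\mass(o')$.

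A \emph{forest algorithm} may create a root of random type, or a new independent $\chi$-child of an existing vertex. In the forest, top links join each top child to its parent. For a coordinate channel $\chi$, two vertices are $\chi$-linked if they are joined by a path of $\chi$-edges. The algorithm sees all labels. For each pair linked in a coordinate channel, it also sees whether both vertices have origin $H$.

\begin{lemma}\label{lem:forest}
For every deterministic algorithm with at most $q=2^Ln$ adjacency queries, there is a randomized forest algorithm that creates at most $100qp$ children and has the following property. For both values of $\zeta$, the outputs of the two algorithms are within total variation distance $1/100+o(1)$.
\end{lemma}

\begin{proof}
We first strengthen the adjacency oracle. It maintains a set of \emph{seen} vertices. It reveals their labels and all links among them with their channels. For each such coordinate link it also reveals whether both ends lie in $H$. If a queried pair is linked, both of its vertices become seen. Otherwise the query is \emph{negative}. A vertex also becomes seen after taking part in $g=\lceil n^{2/3}\rceil$ queries. This information determines all adjacency answers. We may assume that no query is repeated and that each query has an unseen endpoint.

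The forest algorithm imitates this oracle. A vertex that becomes seen because of the threshold $g$ is created as a root. Consider a query $e=(u,v)$ with $u$ unseen. Call a coordinate channel $\chi$ \emph{blocked} if $v$ is seen and is $\chi$-linked to a seen vertex that was earlier queried with $u$. Let $p_e$ be the sum of $p_\chi$ over the unblocked channels. With probability $1-p_e$, we declare the query negative. For each unblocked $\chi$, with probability $p_\chi$ we create $u$ as a $\chi$-child of $v$, first creating $v$ as a root if it is unseen. We abort if more than $100qp$ children are needed. This has probability at most $1/100$.

It suffices to show that every transcript without an abort is at least $1-o(1)$ times as likely under the true oracle as under the imitation, as in the H-coefficient method \cite{Pat08}. Fix such a transcript. Under the imitation its probability is $f\prod_{e\text{ negative}}(1-p_e)$. Here $f$ is the probability that the forest produces the reported labels and answers about $H$, multiplied by $p_\chi$ for every $\chi$-edge of the forest.

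Under the true oracle, first expose the vertices that are eventually seen. There are at most $2q/g+200qp=O(n^{0.34})$ of them. By the definition of a child, $f$ is exactly the probability that they have the reported labels, answers about $H$, and forest links. Every nonempty pool holds at least a $1/(2M)$ fraction of its level, and $\kappa\le1$. Hence, given the types and the forest links, a pair has an unreported link with probability at most $2Mp=O(n^{-0.97})$. So with probability $1-o(1)$ there is no unreported link. In that case the negative answers between these vertices are correct. Indeed, queries are not repeated, and blocking prevents the imitation from linking a pair after declaring it negative.

Next expose the remaining vertices one at a time. Assign each remaining negative query to its endpoint that is exposed last. Let $y_u\le gp$ be the sum of $p_e$ over the queries assigned to $u$. Given everything exposed earlier, $u$ violates one of these answers with probability at most $y_u$. For unblocked channels this follows from the regularity property and a union bound. A link in a blocked channel $\chi$ would link $u$ to a whole class of mutually $\chi$-linked seen vertices. This event has already been counted, because $\chi$ was unblocked in the first query between $u$ and that class. All remaining answers are therefore correct with probability at least
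\[
\prod_u(1-y_u)\ \ge\ e^{-\sum_uy_u-\sum_uy_u^2}\ \ge\ e^{-gqp^2}\prod_{e\text{ negative}}(1-p_e).
\]
Since $gqp^2=o(1)$, the lemma follows.
\end{proof}

\subsection{Mixing the Scales}

In this subsection and the next, the constants hidden by $O(\cdot)$ are absolute. In particular, they do not depend on $T$.

Let $\sA$, $\sB$ and $\sF_\delta$ for $\delta\in\cK$ be sources on the same positions, and let $\sS=(\sA+\sB)/2$. Let $W$ be a finite or infinite sequence of indices. A \emph{marking} is a random map $\xi:W\to\cK\cup\{0\}$, and $v$ is \emph{marked} if $\xi_v\ne0$. Let $a_v$ be the probability that $v$ is marked, conditioned on the values of $\xi$ at earlier indices. The marking is \emph{$\beta$-sparse} if always $a_v\le\beta$. The source $\sS[\xi]$ first draws $\xi$, which stays hidden. It then outputs one independent block for each $v\in W$, drawn from $\sF_{\xi_v}$ if $v$ is marked and from $\sS$ otherwise.

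\begin{lemma}\label{lem:scales}
Suppose that $\rho(\sA,\sB)\le b$, and that $\rho(\sA,\sF_\delta)\le4\delta_+^2b$ for all $\delta\in\cK$. For each $\delta\in\cK$, let $\xi^\delta$ be a $\delta$-sparse marking. Then
\[
\rho\Big(\sS^{\otimes W},\ \sum_{\delta\in\cK}w_\delta\,\sS[\xi^\delta]\Big)=O(b/\Sigma).
\]
\end{lemma}

Note that $\sum_\delta w_\delta\delta^2=\Theta(T/\Sigma)$. Averaging a bound of $O(\delta^2b)$ over the scales would thus lose the factor $T$ that we need.

\begin{proof}
Write $P=\sS^{\otimes W}$ and $Q_\delta=\sS[\xi^\delta]$. Fix a decision tree. By Lemma~\ref{lem:rules}(d) with $R=P$, it suffices to prove that $h(P,\sum_\delta w_\delta Q_\delta)=O(b/\Sigma)\cost(P)$. The tree is finite, so we may assume that $W$ is finite.

\emph{A common clock.} For a node $t$ with $P(t)>0$, let $\sA_v(t)$ and $\sB_v(t)$ be the probabilities, under $\sA$ and $\sB$, of the symbols read so far from block $v$. Put
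\[
x_v(t)=\frac{\sB_v(t)-\sA_v(t)}{\sB_v(t)+\sA_v(t)}\in[-1,1].
\]
Under $P$, each $x_v$ is a martingale starting at $0$. A read changes only one of them, by an amount that we denote $\Delta x$. The \emph{clock} is the running sum of $(\Delta x)^2$, and $\tau$ is its value at the leaf. Martingale increments are orthogonal, so $\E_P\tau=\sum_v\E_Px_v^2$, with $x_v$ evaluated at the leaf. Fixing all blocks other than $v$ leaves a decision tree for block $v$. In that tree,
\[
\E\,x_v^2=\sum_{\text{leaves }t}\frac{(\sB(t)-\sA(t))^2}{2(\sA(t)+\sB(t))}\le2h(\sA,\sB)\le2b\cost(\sA,\sB)\le2b\cost(\sS).
\]
Averaging over the fixed blocks and summing over $v$ gives
\begin{equation}\label{eq:clock}
\E_P\,\tau\le2b\cost(P).
\end{equation}

\emph{Coupling with one scale.} Fix $\delta$ and write $\xi=\xi^\delta$. Generate $P$ by tossing a fair coin for each block to choose between $\sA$ and $\sB$. Then go through $W$ in order. If the coin of $v$ chose $\sA$, mark $v$ with probability $2a_v$, drawing the value of the mark from its conditional law. This gives $\xi$ the correct distribution. Given the whole string, each index is marked with probability at most $2\delta$. Hence
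\begin{equation}\label{eq:marked}
\E[\text{number of reads in marked blocks}]\le2\delta\cost(P).
\end{equation}
For each value of $\xi$ we consider three product sources, with $\mu_v=a_v/(1-a_v)\le2\delta$:
\[
\begin{array}{c|cc}
&\text{marked block }v&\text{unmarked block }v\\\hline
P^\xi&\sA&\frac{1-\mu_v}2\sA+\frac{1+\mu_v}2\sB\\
R^\xi&\sA&\sS\\
Q^\xi&\sF_{\xi_v}&\sS
\end{array}
\]
The source $P^\xi$ is $P$ conditioned on $\xi$ in our coupling, and $\E_\xi Q^\xi=Q_\delta$. The sources $P^\xi$ and $R^\xi$ reach the same nodes, and their likelihood ratio
\[
\Lambda(t)=\frac{R^\xi(t)}{P^\xi(t)}=\prod_{v\text{ unmarked}}\frac1{1+\mu_vx_v(t)}
\]
is a martingale under $P^\xi$. One read changes it by at most $3\delta\Lambda|\Delta x|$.

\emph{Stopping.} Stop at the first node where $\Lambda\ge2$ or the clock is at least $\delta^{-2}$. Let $\bar\Lambda$ be the value of $\Lambda$ at this node, or at the leaf if we never stop. Up to and including the stop we have $\Lambda\le3$, and the squared increments of $\Lambda$ sum to at most $72\min(1,\delta^2\tau)$. Therefore
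\begin{equation}\label{eq:second}
\E(\bar\Lambda-1)^2\le72\,\delta^2\,\E_P\tau .
\end{equation}
Here and below, expectations include the choice of $\xi$. Stopping requires $(\bar\Lambda-1)^4\ge1$ or $\delta^2\tau\ge1$. By Theorem~\ref{thm:burk}, the probability $\sigma_\delta$ of stopping satisfies
\begin{equation}\label{eq:fourth}
\sigma_\delta=O\big(\E_P[\min(1,\delta^2\tau)^2]\big).
\end{equation}
Define distributions on leaves by $\tilde Q^\xi=\bar\Lambda\cdot P^\xi$ and $\tilde Q_\delta=\E_\xi\tilde Q^\xi$. On the nodes of the tree pruned at the stops, $\tilde Q^\xi$ agrees with $R^\xi$. Let $h'$ be the value of $h(R^\xi,Q^\xi)$ in this pruned tree. The leaves below a stopping node $t$ contribute at most
\[
R^\xi(t)+Q^\xi(t)\le9P^\xi(t)+2\Big(\sqrt{R^\xi(t)}-\sqrt{Q^\xi(t)}\Big)^2
\]
to $2h(\tilde Q^\xi,Q^\xi)$. Thus $h(\tilde Q^\xi,Q^\xi)\le2h'+5P^\xi[\text{stop}]$. The sources $R^\xi$ and $Q^\xi$ differ only on marked blocks, and $R^\xi\le3P^\xi$ on the pruned tree. By Lemma~\ref{lem:rules}(a) and (c), $h'$ is $O(\delta_+^2b)$ times the expected number of reads in marked blocks under $P^\xi$. Convexity and \eqref{eq:marked} now give
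\begin{equation}\label{eq:tail}
h(\tilde Q_\delta,Q_\delta)=O\big(\delta\,\delta_+^2\,b\cost(P)+\sigma_\delta\big).
\end{equation}

\emph{Summing over the scales.} Since $w_\delta\le3\delta^{-2}/\Sigma$, we have $\sum_\delta w_\delta\delta\le6/(\delta_-\Sigma)$. Together with $\delta_-^{-2}\le\Sigma$ and $\delta_+^2\le\delta_-$, this gives
\[
\Big(\sum_\delta w_\delta\delta\Big)^2=O(1/\Sigma)\qquad\text{and}\qquad\delta_+^2\sum_\delta w_\delta\delta=O(1/\Sigma).
\]
The scales form a geometric sequence, so for every $\tau>0$ we also have
\[
\sum_\delta w_\delta\min(1,\delta^2\tau)^2\le\frac{3\tau}\Sigma\sum_\delta\min\Big(\delta^2\tau,\frac1{\delta^2\tau}\Big)=O(\tau/\Sigma).
\]
By \eqref{eq:clock}, \eqref{eq:fourth}, \eqref{eq:tail} and convexity, it follows that $h(\sum_\delta w_\delta\tilde Q_\delta,\sum_\delta w_\delta Q_\delta)=O(b/\Sigma)\cost(P)$.

Finally, the density $f_\delta$ of $\tilde Q_\delta$ with respect to $P$ is the conditional expectation of $\bar\Lambda$ given the leaf. By \eqref{eq:second} and Jensen's inequality, $\|f_\delta-1\|=O(\delta\sqrt{\E_P\tau})$ in the norm of $L^2(P)$. Using $(\sqrt y-1)^2\le(y-1)^2$, we obtain
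\[
h\Big(P,\sum_\delta w_\delta\tilde Q_\delta\Big)\le\Big(\sum_\delta w_\delta\|f_\delta-1\|\Big)^2=O(\E_P\tau/\Sigma)=O(b/\Sigma)\cost(P).
\]
The triangle inequality for $\sqrt h$ completes the proof.
\end{proof}

\subsection{Induction over the Levels}

A \emph{clean} child is a child conditioned on not having origin $H$. Its distribution does not depend on $\zeta$. In a \emph{clean tree}, every vertex has $n$ independent clean children in each channel, to infinite depth. We regard the labels of a clean tree as a source, and we order its vertices breadth first.

For $i\ge1$, the \emph{$i$-branch} of a vertex consists of the descendants reached by a first step of level $i$. Its \emph{$0$-branch} is its own label. Given the type of the vertex, its branches are independent. For $i\in[L]$, the law of the $i$-branch depends only on the level-$i$ role. Let $\sA_i$, $\sB_i$ and (for $i<L$) $\sF_{i,\delta}$ be this law for the role $(O,O)$, a random entry role, and the role $(F_\delta,F_\delta)$, respectively. Let $\sA_0=\sF_{0,\delta}$ be the label $0$ and let $\sB_0$ be the label $1$. A standard role, or a fair label if $i=0$, gives the law $\sS_i=(\sA_i+\sB_i)/2$. Our goal is to bound
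\[
b_i=\rho(\sA_i,\sB_i).
\]
We first verify the second hypothesis of Lemma~\ref{lem:scales}.

\begin{claim}\label{cl:filler}
For $0\le i<L$ and $\delta\in\cK$, we have $\rho(\sA_i,\sF_{i,\delta})\le4\delta_+^2b_i$.
\end{claim}

\begin{proof}
The case $i=0$ is trivial. Let $i\ge1$, and consider the $i$-branch of a vertex with role $(O,O)$ or $(F_\delta,F_\delta)$. Let $W'$ be the set of vertices reached by one or more steps of level $i$. Let $W$ be the set of vertices reached from $W'$ by one or more steps of levels above $i$. All these vertices have height greater than $i$. The branch is the disjoint union of the $i$-branches of the vertices of $W$ and the $i'$-branches, for $i'<i$, of the vertices of $W'\cup W$. The latter are independent samples of $\sS_{i'}$, independent of the rest, so by Lemma~\ref{lem:rules}(a) we may ignore them.

Mark $v\in W$ with $\delta'$ if it is a filler of origin $(i+1,\delta')$. A step of level above $i$ produces a filler of height $i+1$ with probability at most $\delta_+$, whatever the type of the parent. So the marking is $\delta_+$-sparse. Given the marks, the unmarked vertices of $W$ have independent standard roles at level $i$. It therefore suffices to compare $\sS_i[\xi]$ with $\sS_i[\xi']$ for two $\delta_+$-sparse markings $\xi,\xi'$ of $W$.

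We couple these sources one index at a time. Let $a,a'\le\delta_+$ be the two conditional marking probabilities at the current index. With probability $a$, we mark it in $\xi$ only and let the second source use $\sA_i$. With probability $a'$, we mark it in $\xi'$ only and let the first source use $\sA_i$. Otherwise we mark it in neither, and the sources use $(1-\theta)\sA_i+\theta\sB_i$ and $(1-\theta')\sA_i+\theta'\sB_i$, where
\[
\theta=\frac{1-a}{2(1-a-a')},\qquad\theta'=\frac{1-a'}{2(1-a-a')}.
\]
In each source an unmarked index uses $\sA_i$ and $\sB_i$ with equal probability, given the past, so both marginals are correct. Also $|\theta-\theta'|\le\delta_+$.

Let $r_d$ be the maximum over $\delta$ of the rate between $\sA_i$ and $\sF_{i,\delta}$ restricted to depth at most $d$. Then $r_0=0$. Conditioning on the choices of the coupling and applying Lemma~\ref{lem:rules}(a), (b) and (e) gives $r_d\le\max(r_{d-1},4\delta_+^2b_i)$. The claim follows, because a finite decision tree reads only to finite depth.
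\end{proof}

\begin{lemma}\label{lem:levels}
There is an integer $C_0\ge1$, independent of $T$, such that $b_L\le(C_0/\Sigma)^L$.
\end{lemma}

\begin{proof}
As $b_0\le1$, it suffices to show that $b_j=O(b_{j-1}/\Sigma)$ for $j\in[L]$. Consider a $j$-branch with law $\sA_j$ or $\sB_j$. Its \emph{core} is the set of its vertices reached using only steps of level at least $j$. This is a fixed set of positions, and every core vertex has height at least $j$. The branch is the disjoint union of the $i$-branches of the core vertices for $i<j$. Given the origins of the core vertices and their roles at levels $j$ and above, these $i$-branches are independent. Each has law $\sS_i$, with one exception: the $(j-1)$-branch of a filler of origin $(j,\delta)$ has law $\sF_{j-1,\delta}$. Let $\mathsf Z$ be the product source in which all these $i$-branches have law $\sS_i$, with no exception.

Call a core vertex \emph{native} if its height is exactly $j$. The \emph{skeleton} records which core vertices are native. For every other core vertex it records the origin and the roles at levels $j$ and above, except that an entry role at level $j$ is recorded only as ``entry''. There are four kinds of steps in the core.
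\begin{enumerate}
\item A step of level above $j$ from a native vertex leads to a native vertex of the same scale.
\item A step of level $j$ from a native or entry vertex goes through a pool $X_\delta$ or $Y_\delta$. It leads to a native or entry vertex of the same scale $\delta$. The native mass in $X_\delta$ is $2K^{L-j}(1+\delta)\delta^{-2}$, and in $Y_\delta$ it is $2K^{L-j}\delta^{-2}$. These masses are proportional to the probabilities of the corresponding entry roles. So the law of the child's skeleton record does not depend on the pool.
\item A step of level above $j$ from a non-native vertex leads to a non-native vertex, whose law depends only on the parent's record. If the child's record says ``entry'', its role is a fresh random entry role.
\item A step of level $j$ through a pool $O$ or $F_\delta$ leads to a non-native vertex with the same level-$j$ role. Its law depends only on that role.
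\end{enumerate}
Hence we can generate the skeleton first. Steps of the first two kinds partition the native and entry vertices into \emph{clusters}, which are determined by the skeleton. (For $\sB_j$, the owner of the branch acts as the topmost vertex of one cluster but contributes no block.) Given the skeleton, the clusters are independent, and each has a single scale $\delta$, drawn with probability $w_\delta$. Inside a cluster of scale $\delta$, a vertex is a filler of height $j$ with probability at most $\delta$, conditioned on the earlier vertices. So these fillers form a $\delta$-sparse marking.

By Claim~\ref{cl:filler}, Lemma~\ref{lem:scales} applies to the $(j-1)$-branches of each cluster with $b=b_{j-1}$. Apply Lemma~\ref{lem:rules}(a) across clusters and (b) across skeletons. This shows that both $\rho(\mathsf Z,\sA_j)$ and $\rho(\mathsf Z,\sB_j)$ are $O(b_{j-1}/\Sigma)$. Parts (c) and (d), with $R=\mathsf Z$, then give $b_j=O(b_{j-1}/\Sigma)$.
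\end{proof}

\subsection{Proof of Lemma~\ref{lem:indist}}

Fix $T=2048C_0$. By Lemma~\ref{lem:forest}, it suffices to show that a forest algorithm with at most $m=100qp$ children distinguishes $\zeta=0$ from $\zeta=\zeta^*$ with advantage $o(1)$. Note that $m\le300\cdot2^Ln/N\le n$. Put $\beta=(C_0/\Sigma)^L\ge\max(b_L,\eta)$. Then
\begin{equation}\label{eq:final}
\zeta^*m\beta\le\frac{300\cdot32^L}\lambda\Big(\frac{C_0}\Sigma\Big)^L=300\Big(\frac{1024\,C_0}T\Big)^L=o(1).
\end{equation}

The parameter $\zeta$ affects only the top children of $D$ and of $H$. For a top child of $D$, the two laws are at total variation distance $\eta\zeta^*$. At a total loss of $\eta\zeta^*m=o(1)$, we use the law for $\zeta=0$ in both cases. One difference remains: a top child of $H$ has origin $H$ with probability $\zeta$, and origin $D$ otherwise.

Every child has origin $H$ with probability at most $\eta$. For the top channel this is immediate. In a pool of level below $L$, the mass of $H$ is $\eta$ times the mass of $D$. In a pool of level $L$, it is at most $\eta$ times the mass of the vertices of height $L$. We can therefore generate any child as a clean child with probability $1-\eta$, and from a suitable \emph{residual law} otherwise. The residual law does not depend on $\zeta$ unless the parent has origin $H$.

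For $o\in\{D,H\}$, let the source $\sT_o$ consist of two independent parts. The first is the labels of a clean tree whose root is a random vertex of origin $o$. The second is a list of $n$ independent \emph{alarms}, each equal to $o$ with probability $\eta$ and blank otherwise. The branches of the root are independent, and only the law of its $L$-branch depends on $o$. That law is $\sA_L$ or $\sB_L$. A single alarm has rate $\eta$. By Lemma~\ref{lem:rules}(a) and (e),
\begin{equation}\label{eq:trial}
\rho\big(\sT_D,\ (1-\zeta^*)\sT_D+\zeta^*\sT_H\big)\le15\zeta^*\beta .
\end{equation}

We now simulate the forest algorithm using independent \emph{trials}, each drawn from $(1-\zeta)\sT_D+\zeta\sT_H$. Each forest vertex is either \emph{exposed}, meaning that the simulator knows its type, or \emph{hidden} in a trial.
\begin{itemize}
\item A top child of an exposed vertex of $H$ is the hidden root of a new trial, and the simulator reads its label. All other children of exposed vertices, and all roots of the forest, are sampled by the simulator and are exposed.
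\item When a child of a hidden vertex is requested, the simulator reads the next alarm of its trial. If the alarm is blank, the child is the next unused clean child in the requested channel. It is hidden, and the simulator reads its label.
\item If the alarm is $D$, the simulator samples the types of the vertices created so far in this trial, conditioned on their labels and on the root having origin $D$. These vertices become exposed. The requested child is drawn from the residual law and is exposed too.
\item If the alarm is $H$, the simulator halts and answers ``no''.
\end{itemize}
Two vertices linked in a coordinate channel are either both exposed or both hidden in the same trial. In the second case at most one of them has origin $H$. So the simulator can supply everything that the forest algorithm sees.

For $\zeta=0$ the simulation is exact. For $\zeta=\zeta^*$ it is exact unless it halts early, and then its answer is correct. Its advantage is therefore at least that of the forest algorithm. It reads at most $2m$ symbols. After fixing its coins, Lemma~\ref{lem:rules}(a) and \eqref{eq:trial} give $h\le30\zeta^*m\beta$, which is $o(1)$ by \eqref{eq:final}. Hence its advantage is at most $\sqrt{2h}=o(1)$. \qed

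\section{Near-Linear Metric $k$-Center via Ruling Sets}

To prove Theorem~\ref{thm:ruling}, we implicitly construct a dominating set $S$ that induces a graph of polylogarithmic degree. Any MIS of $G[S]$ is a $2$-ruling set of $G$. We obtain $S$ from a version of random-order greedy that ignores its most recent choices. This delay makes the recursive membership test cheap.

Draw a uniformly random order of $V$ and let $\ell=\lceil\log_2n\rceil$. For $i\ge0$, let $V_i$ consist of the first $\min(2^i,n)$ vertices. Let $d\ge1$ be the delay. Put $V_i=\emptyset$ and $U_i=V$ for $i<0$. For $0\le i\le\ell$ define
\[
S_i=V_i\cap U_{i-d},\qquad U_i=U_{i-1}\setminus N_G[S_i],
\]
and let $S=\bigcup_iS_i$. The set $U_i$ is determined by the first $|V_i|$ entries of the order, and it is disjoint from $V_i$. In particular $U_\ell=\emptyset$, so $S$ is a dominating set.

\begin{claim}\label{cl:sparse}
There is a constant $C$, independent of $d$, such that with probability at least $1-n^{-3}$ the following hold for all $0\le i\le\ell$.
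\begin{enumerate}[label=(\roman*),nosep]
\item For every integer $j\le i$ and every $v\in U_j$, we have $|N_G[v]\cap U_{j-d}\cap V_i|\le C\,2^{i-j}\log n$.
\item $2^i|U_{i-1}|/n\le C(|S|+\log n)$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) is trivial for $j<0$. For $j\ge0$, condition on the first $|V_{j-d}|$ entries of the order. This fixes the set $X=N_G[v]\cap U_{j-d}$. For each $i\ge j$, the variable $|X\cap V_i|$ is hypergeometric with mean $\Theta(2^i|X|/n)$. If $|X|$ exceeds a large constant times $n\log n/2^j$, then with high probability $X$ meets $V_j$, and so $v\notin U_j$. Otherwise (i) follows from a Chernoff bound. Similarly, given the first $|V_{i-1}|$ entries, $|U_{i-1}\cap V_i|$ is hypergeometric with mean $\Theta(2^i|U_{i-1}|/n)$. Since $U_{i-1}\cap V_i\subseteq S$, a Chernoff bound gives (ii). A union bound completes the proof.
\end{proof}

We take $d$ to be the least integer with $2^d\ge4C(\ell+1)\log n$.

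\begin{lemma}\label{lem:access}
Suppose that (i) and (ii) hold. Then $G[S]$ has maximum degree at most $\Delta=C4^d\log n=O(\log^5n)$. Whether a uniformly random vertex lies in $S$ can be decided in expected time $\tilde O(|S|)$. The neighbors in $S$ of any vertex of $S$ can be listed in time $\tilde O(n)$.
\end{lemma}

\begin{proof}
For $v\in U_{i-1}$, the following procedure $\textsc{Test}(v,i)$ decides whether $v\in U_i$. It scans $V_i$. For each $u\in N_G[v]\cap V_i$, it runs $\textsc{Test}(u,j)$ for $j=0,\dots,i-d$ until one of these calls rejects. It rejects if some $u$ passes all of them, that is, if some $u$ lies in $S_i$.

Let $t_i$ be the maximum running time of $\textsc{Test}(v,i)$. The number of direct calls with index $j$ is at most $|N_G[v]\cap U_{j-1}\cap V_i|$. Since $v\in U_{i-1}\subseteq U_{j-1+d}$, part (i) gives
\[
\frac{t_i}{2^i}\le O(1)+\sum_{j=0}^{i-d}\frac{2C\log n}{2^d}\cdot\frac{t_j}{2^j}\le O(1)+\frac12\max_{j<i}\frac{t_j}{2^j}.
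\]
Thus $t_i=O(2^i)$.

Let $e(v)$ be the least $i$ with $v\notin U_i$, and let $i(v)$ be the least $i$ with $v\in V_i$. Running the tests in order computes $e(v)$ in time $O(2^{e(v)})$. We have $v\in S$ if and only if $e(v)>i(v)-d$. For a random vertex, the expected time is $O(\sum_i2^i|U_{i-1}|/n)$, which is $\tilde O(|S|)$ by (ii).

Now let $v\in S$ and $i=i(v)$. Then $v\in U_{i-d}$, and every neighbor $u$ of $v$ has $e(u)\le i$. To list the neighbors of $v$ in $S$, scan $V$ and compute $e(u)$ for every neighbor $u$. This takes time $O(n+\sum_{j=0}^i2^j|N_G[v]\cap U_{j-1}|)$. For $j\le i$ we have $v\in U_{j-d}$ and $U_{j-1}\subseteq U_{j-2d}$. By (i), each term of the sum is $O(2^dn\log n)$, so the total is $\tilde O(n)$.

Finally, suppose a neighbor $u$ of $v$ lies in $S$. Then $i(u)-d<e(u)\le i$ and, symmetrically, $i-d<i(u)$. Hence $u\in U_{i-2d}\cap V_{i+d}$. Part (i) with $j=i-d$ bounds the number of such vertices by $C4^d\log n$.
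\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ruling}]
Let $I$ be the greedy MIS of $G[S]$ for a second, independent random order. Assume (i) and (ii), so that $|I|\ge|S|/(\Delta+1)$. By Lemma~\ref{lem:access} and Theorem~\ref{thm:yyi}, we can decide whether a uniformly random vertex lies in $I$ in expected time $\tilde O(|S|)+(|S|/n)\cdot\tilde O(n)=\tilde O(|S|)$.

First draw random vertices until $C'\log n$ of them lie in $S$, for a large constant $C'$. The number $Z$ of draws has expectation $O(n\log n/|S|)$, and with high probability $Z\ge n\log n/|S|$. By Wald's identity this takes $\tilde O(n)$ expected time. Then draw $\Theta(Z\Delta/\epsilon^2)$ fresh vertices and compute the fraction that lie in $I$. By a Chernoff bound, this fraction multiplied by $n/(1+\epsilon/2)$ is a $(1+\epsilon)$-approximation of $|I|$ with high probability. The expected time is $\tilde O(n/\epsilon^2)$.

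If the algorithm ever exceeds $n^2$ steps, it reads the whole graph and computes $|I|$ exactly. The event that (i) or (ii) fails then adds only $o(1)$ to the expected time.
\end{proof}

We conclude with the threshold-graph reduction of Hochbaum and Shmoys \cite{HS86}, used as in \cite{KK26}. For a metric on $n$ points, let $\OPT_k$ be the least radius for which at most $k$ balls centered at input points cover all the points.

\begin{corollary}\label{cor:center}
Suppose we are given distance queries to an $n$-point metric, an upper bound $\Phi\ge2$ on its aspect ratio, an integer $k<n$, and $\epsilon\in(0,1)$. In expected time $\tilde O(n\log\Phi/\epsilon^3)$ one can compute a value $\tilde r$ such that, with high probability,
\[
\OPT_{(1+\epsilon)k}\le\tilde r\le(4+\epsilon)\OPT_k .
\]
\end{corollary}

\begin{proof}
One distance query and the bound $\Phi$ give a geometric sequence of $O(\log\Phi/\epsilon)$ radii with ratio $1+\epsilon/4$, running from below the minimum distance to above twice the diameter. For each radius $r$, let $G_r$ join the pairs at distance at most $r$. Use Theorem~\ref{thm:ruling} to estimate the size of a $2$-ruling set of $G_r$, with the failure probability reduced enough for a union bound over the radii. Output $\tilde r=2r$ for the smallest $r$ whose estimate is at most $k$.

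The corresponding ruling set has at most $(1+\epsilon)k$ points, and every point is within distance $2r$ of it. This proves the first inequality. If $r\ge2\OPT_k$, then $G_r$ is covered by $k$ cliques, so its estimate is at most $k$. The chosen radius is therefore at most $2(1+\epsilon/4)\OPT_k$, which proves the second.
\end{proof}

\end{document}
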